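\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\area}{\operatorname{area}}

\title[Commensurability for cycles of generalized $\Theta$-graphs]{A short proof of the commensurability classification for cycles of generalized $\Theta$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dani, Stark and Thomas classified up to abstract commensurability the right-angled Coxeter groups defined by $3$-convex generalized $\Theta$-graphs and by $3$-convex cycles of generalized $\Theta$-graphs. We give one short proof of both classifications. The necessary conditions come from applying the rearrangement inequality to the Euler characteristics of the surfaces in a common finite cover, and the sufficient conditions from a single elementary covering construction. The proof also classifies the fundamental groups of amalgams of orientable surfaces over trees of diameter at most~$4$.
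\end{abstract}

\maketitle

\section{Introduction}

Call two groups \emph{(abstractly) commensurable} when a finite-index subgroup of one is isomorphic to a finite-index subgroup of the other. A finite simplicial graph $\G$ determines a \emph{right-angled Coxeter group} $W_\G$, generated by one involution for each vertex, subject to the relations that adjacent vertices commute. For a subgraph or a set of vertices $B$, we write $W_B$ for the group determined by the subgraph which $B$ induces.

Dani, Stark and Thomas~\cite{DST} found the commensurability classes of the groups $W_\G$ for two families of graphs, the generalized $\Theta$-graphs and the cycles of generalized $\Theta$-graphs. Their results are Theorems~\ref{thm:theta} and~\ref{thm:cycle} below, and the second accounts for most of their paper. Our purpose is to give a simpler proof of both. We describe the argument and its sources first, and give the statements in Section~\ref{sec:statements}.

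As in~\cite{DST}, we pass to finite-index subgroups which are fundamental groups of surface amalgams, that is, of unions of surfaces glued along their boundary curves. By a theorem of Lafont~\cite{lafont}, two such groups are commensurable exactly when the amalgams have a common finite cover. Each of our amalgams has a central surface which meets all the curves. The difficulty is that a surface of the common cover may be central for one of the two covering maps but not for the other. In~\cite[Section 6]{DST} this is handled by an induction on Euler characteristics, a division into three cases, and, in the hardest case, the construction of new covers by cutting out and replacing surfaces.

We leave the common cover as it is. Each covering map gives a way to share out the area of every surface among its boundary curves, and to rank the surfaces at each curve in the order of their shares. One application of the rearrangement inequality shows that the two rankings agree up to ties (Lemma~\ref{lem:rearrange}). This yields a system of linear equations, from which the two alternatives in Theorem~\ref{thm:cycle} can be read off. The first holds if the two central parts of the cover have equal area, and the second holds if they do not.

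The other steps are shorter too. A coloring of $\G$ gives an amalgam of index~$8$ (Section~\ref{sec:cover}), which replaces the JSJ decomposition and the degree $16$ tilings of~\cite{DST}. Both sufficient conditions follow from the fact that proportional Euler characteristic vectors may be added without changing the commensurability class (Section~\ref{sec:suff}). Besides standard topology, we use only Lafont's theorem and Davis's criterion for a reflection complex to be simply connected. No result of~\cite{DST} is assumed.

Several ingredients come from earlier work. Comparing Euler characteristics in homeomorphic covers is the method of Crisp and Paoluzzi~\cite{CP}, Malone~\cite{malone} and Stark~\cite{stark}. The surfaces of a fixed rank play the role of the matchings which Stark uses in~\cite{stark-torsion} to define commensurability invariants. The complex of polygons in Section~\ref{sec:cover} underlies the orbicomplex of~\cite{DST}. Building covers from colorings goes back to Vesnin~\cite{vesnin} and Davis and Januszkiewicz~\cite{DJ}, and the use of odd-weight colors to obtain orientability is also known; see~\cite{KMT}. The surface covers in Lemma~\ref{lem:covers} are easy instances of those in~\cite[Lemma 3.2]{neumann}, and Lemma~\ref{lem:reduce} extends the construction used in~\cite[Section 7.2]{DST} for the second sufficient condition. To our knowledge the argument of Section~\ref{sec:nec} is new, and the only previous proof of Theorem~\ref{thm:cycle} is the one in~\cite{DST}.

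\subsection{Definitions and statements of results}\label{sec:statements}

If $\G$ is triangle-free, with $p$ vertices and $q$ edges, then the \emph{Euler characteristic} of $W_\G$ is $\chi(W_\G)=1-p/2+q/4$. Two rational vectors are \emph{commensurable} if one is a nonzero rational multiple of the other; in particular they have the same number of entries.

\begin{definition}
A \emph{generalized $\Theta$-graph} is a union of $r\ge1$ paths, its \emph{branches}, which have the same two ends and are otherwise disjoint. It is \emph{trivial} if $r=1$. A \emph{cycle of generalized $\Theta$-graphs} is a union of generalized $\Theta$-graphs $\Theta_1,\dots,\Theta_N$, with $N\geq 3$, where $\Theta_i$ has ends $a_i$ and $a_{i+1}$ (indices mod $N$), there are no other identifications, and no two consecutive $\Theta_i$ are trivial. A graph of either kind is \emph{$3$-convex} if each branch has at least three edges.
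\end{definition}

The \emph{Euler characteristic vector} of a generalized $\Theta$-graph lists the numbers $\chi(W_\beta)$, over its branches $\beta$, in non-increasing order.

\begin{thm}[{\cite[Theorem 1.8]{DST}}]\label{thm:theta}
For $3$-convex generalized $\Theta$-graphs $\Theta$ and $\Theta'$ with at least three branches, the groups $W_\Theta$ and $W_{\Theta'}$ are commensurable if and only if the Euler characteristic vectors of $\Theta$ and $\Theta'$ are commensurable.
\end{thm}

For a $3$-convex cycle $\G$, let $I$ be the set of $i$ for which $\Theta_i$ is nontrivial, and for $i \in I$ let $v_i$ be the Euler characteristic vector of $\Theta_i$. Let $A$ consist of $a_1,\dots,a_N$ and all vertices of the trivial $\Theta_i$. When the $v_i$ all have the same number of entries, let $w$ be the non-increasing rearrangement of $\big(\sum_{i\in I} v_i,\ \chi(W_A)\big)$. Primes will always mark the objects attached to a second graph or space.

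\begin{thm}[{\cite[Theorem 1.12]{DST}}]\label{thm:cycle}
For $3$-convex cycles of generalized $\Theta$-graphs $\G$ and $\G'$, the groups $W_\G$ and $W_{\G'}$ are commensurable if and only if at least one of the following holds.
\begin{enumerate}
\item \begin{enumerate}
\item The $v_i$ and the $v'_k$ represent the same set of commensurability classes; and
\item for each of these classes $\cV$,
\[
\chi(W_{A'})\sum_{i:\,v_i\in\cV}\chi(W_{\Theta_i})=\chi(W_A)\sum_{k:\,v'_k\in\cV}\chi(W_{\Theta'_k}).
\]
\end{enumerate}
\item All nontrivial $\Theta_i$ and $\Theta'_k$ have the same number of branches, and
\begin{enumerate}
\item the $v_i$ are pairwise commensurable, as are the $v'_k$; and
\item $w$ and $w'$ are commensurable.
\end{enumerate}
\end{enumerate}
\end{thm}

We deduce both theorems from one statement about surfaces. The \emph{area} of a compact surface $S$ will mean $-\chi(S)$.

\begin{definition}\label{def:standard}
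Let $n\ge1$, let $\alpha\ge 2n-2$ be a positive even integer, and for $1\le i\le n$ let $x_i=(x_{i1},\dots,x_{ir_i})$ be a non-decreasing vector of $r_i\ge2$ positive even integers. The \emph{standard amalgam} $\cX(\alpha;x_1,\dots,x_n)$ is obtained from $2n$ oriented circles $c_1^\pm,\dots,c_n^\pm$ by attaching the following connected oriented surfaces, using orientation-preserving homeomorphisms of their boundary curves:
\begin{itemize}
\item a \emph{central surface} of area $\alpha$, whose boundary consists of all $2n$ circles;
\item for each $i$ and $j$, a \emph{leaf} of area $x_{ij}$, whose boundary is $c_i^+\cup c_i^-$.
\end{itemize}
\end{definition}

\begin{thm}\label{thm:main}
The standard amalgams $\cX=\cX(\alpha;x_1,\dots,x_n)$ and $\cX'=\cX(\alpha';x'_1,\dots,x'_{n'})$ have commensurable fundamental groups if and only if at least one of the following holds.
\begin{enumerate}[\rm(I)]
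\item For every commensurability class $\cV$ of vectors,
\[
\alpha'\sum_{i:\,x_i\in\cV}x_i=\alpha\sum_{k:\,x'_k\in\cV}x'_k.
\]
\item The $x_i$ are pairwise commensurable, as are the $x'_k$, and the non-decreasing rearrangements of $\big(\sum_i x_i,\,\alpha\big)$ and $\big(\sum_k x'_k,\,\alpha'\big)$ are commensurable.
\end{enumerate}
\end{thm}

Section~\ref{sec:cover} reduces Theorems~\ref{thm:theta} and~\ref{thm:cycle} to Theorem~\ref{thm:main}, whose two directions are proved in Sections~\ref{sec:nec} and~\ref{sec:suff}. In Section~\ref{sec:trees} we obtain directly the classification in~\cite[Corollary 1.17]{DST}, for amalgams of orientable surfaces over trees of diameter at most $4$. We do not treat~\cite[Theorems 1.15 and 1.16]{DST}, which relate Coxeter groups to amalgams over arbitrary trees and are not needed here.

\section{Preliminaries}

\subsection{Surface amalgams}

A \emph{surface amalgam} is a connected space built from finitely many circles, its \emph{curves}, and finitely many compact connected surfaces with nonempty boundary and positive area. The boundary components of each surface are attached homeomorphically to distinct curves, and every curve meets at least three surfaces. The curves are the components of the set of non-manifold points, so a homeomorphism of amalgams sends curves to curves and surfaces to surfaces. The bipartite graph recording which curves meet which surfaces is the \emph{JSJ graph}.

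An amalgam is \emph{oriented} if its curves and surfaces are oriented and the attaching maps preserve orientation. By the classification of surfaces, an oriented amalgam is determined up to homeomorphism by its JSJ graph and the areas of its surfaces. This justifies the notation in Definition~\ref{def:standard}. A connected finite cover of an (oriented) amalgam is again an (oriented) amalgam.

\begin{thm}[{Lafont~\cite[Theorem 1.2]{lafont}}]\label{thm:lafont}
Surface amalgams with isomorphic fundamental groups are homeomorphic.
\end{thm}

\subsection{Reflection complexes}

Let $K$ be a finite cell complex with a subcomplex $K_s$, called a \emph{mirror}, for each vertex $s$ of $\G$. Given a homomorphism $\varphi\colon W_\G\to G$, let $\cU(G,K)$ be the quotient of $G\times K$ in which $(g,z)$ is identified with $(g\varphi(s),z)$ whenever $z\in K_s$. Taking $\varphi$ to be the identity gives a complex $\cU(W_\G,K)$ on which $W_\G$ acts. The stabilizer of the point $(1,z)$ is generated by those $s$ with $z\in K_s$.

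\begin{thm}[{Davis~\cite[Theorem 9.1.3]{davis}}]\label{thm:davis}
Suppose that $K$ is simply connected, that each $K_s$ is nonempty and path connected, and that $K_s\cap K_t\neq\emptyset$ whenever $s$ and $t$ are adjacent. Then $\cU(W_\G,K)$ is simply connected.
\end{thm}

\section{Torsion-free covers}\label{sec:cover}

In this section we regard a generalized $\Theta$-graph with at least three branches as a cycle with $N=2$, in which $\Theta_2$ is one branch and $\Theta_1$ is the union of the others. Then $I=\{1\}$, and $A$ is the vertex set of $\Theta_2$.

\begin{prop}\label{prop:index8}
If $\G$ is a $3$-convex cycle, possibly with $N=2$, then $W_\G$ has a subgroup of index $8$ which is the fundamental group of the standard amalgam with $\alpha=-8\chi(W_A)$ and $x_i=-8v_i$ for $i\in I$.
\end{prop}

\begin{proof}
\emph{The polygons.} Take a polygon $P_A$ with sides labeled by the vertices of $A$ in their cyclic order, and with an extra unlabeled side $e_i$ between the sides $a_i$ and $a_{i+1}$ for each $i\in I$. For each branch $\beta$ of a nontrivial $\Theta_i$, take a polygon $P_\beta$ with sides labeled by the vertices of $\beta$ in order, and one unlabeled side. Glue this side to $e_i$ so that the labels at its ends match. By $3$-convexity, all these polygons have at least five sides.

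The resulting complex $K$ is contractible. Let $K_s$ be the union of the sides labeled $s$. Each $K_s$ is a tree, and two distinct mirrors meet exactly when their labels are adjacent in $\G$. So $\cU(W_\G,K)$ is simply connected, by Theorem~\ref{thm:davis}.

\emph{The coloring.} Let $G=(\Z/2)^3$. Its four elements of odd weight will be our colors; any three of them generate $G$. Give $a_1$ one color, and color $a_2,\dots,a_N$ alternately with two others. Then color the interior vertices of each branch alternately with the two colors not used at its ends. Adjacent vertices now have different colors, as do $a_i$ and $a_{i+1}$, and at least three colors occur on each polygon.

The coloring defines a surjection $\varphi\colon W_\G\to G$ which is injective on the point stabilizers in $\cU(W_\G,K)$. Hence $\ker\varphi$ acts freely, and is the fundamental group of the quotient $\cX=\cU(G,K)$.

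\emph{The amalgam.} The eight copies of a polygon $P$ in $\cX$ are glued in pairs along their labeled sides, with four copies around each corner between two such sides. So they form a surface $S_P$, bounded by the copies of the unlabeled sides. It is connected because the colors on $P$ generate $G$. The copies of $e_i$ form two circles $c_i^\pm$, one for each coset of the subgroup $\langle\varphi(a_i),\varphi(a_{i+1})\rangle$ of order $4$.

Orient the polygons of $K$ so that all those containing $e_i$ induce the same orientation on it. Give $\{g\}\times P$ this orientation if $g$ has even weight, and the opposite one otherwise. As the colors have odd weight, this orients $S_P$, and all the surfaces meeting $c_i^\pm$ induce the same orientation on it.

Finally, let $B$ be the set of labels on $P$. Suppose that $P$ has $p$ labeled sides, $f$ unlabeled sides, and $q=p-f$ corners between labeled sides. Then $B$ induces a subgraph with $p$ vertices and $q$ edges. Counting cells,
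\[
\chi(S_P)=8-(4p+8f)+(2q+8f)=8\chi(W_B).
\]
This number equals $8-2(p+f)$, which is even and negative. Thus $\cX$ is the required standard amalgam.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:theta} and~\ref{thm:cycle}, given Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:index8} to both graphs. For cycles, (II) becomes (2). The two sides of (I) are multiples of one positive vector, so they are equal exactly when their entries have the same sum. A count of vertices and edges shows that the entries of $v_i$ sum to $\chi(W_{\Theta_i})$. Moreover, a side of (I) vanishes only if its sum is empty. So (I) becomes (1).

For generalized $\Theta$-graphs we have $n=n'=1$. Then (I) implies (II), and (II) says that the Euler characteristic vectors are commensurable.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

\subsection{Rankings}

Consider a finite set $C$ and a finite collection of \emph{sheets}. Each sheet $S$ has a \emph{boundary} $\partial S\subset C$ and a real number $\area(S)$, and each $c\in C$ lies in the boundaries of exactly $r+1$ sheets. A \emph{ranking} $(\rho,h)$ assigns a \emph{rank} $\rho(S)$ to each sheet, and real numbers $h_1(c)\le\dots\le h_{r+1}(c)$ to each $c\in C$, so that the sheets at each $c$ have ranks $1,\dots,r+1$, and
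\begin{equation}\label{eq:ranking}
\area(S)=\sum_{c\in\partial S}h_{\rho(S)}(c)\qquad\text{for every sheet } S.
\end{equation}

\begin{lemma}\label{lem:rearrange}
If $(\rho,h)$ and $(\rho',h')$ are rankings, then for every sheet $S$ and every $c\in\partial S$,
\[
h_{\rho(S)}(c)=h_{\rho'(S)}(c)\qquad\text{and}\qquad h'_{\rho(S)}(c)=h'_{\rho'(S)}(c).
\]
\end{lemma}

\begin{proof}
We use the rearrangement inequality~\cite[Section 10.2]{HLP} in the following form. Among all orderings $b_1,\dots,b_{r+1}$ of a given list of real numbers, the sum $\sum_j jb_j$ is largest exactly when the ordering is non-decreasing. (Exchanging two numbers which are out of order increases the sum.) By~\eqref{eq:ranking},
\[
\sum_S\big(\rho(S)-\rho'(S)\big)\area(S)=\sum_{c\in C}\ \sum_{S:\,c\in\partial S}\big(\rho(S)-\rho'(S)\big)h_{\rho(S)}(c).
\]
At a fixed $c$, ordering the numbers $h_{\rho(S)}(c)$ by $\rho(S)$ gives a non-decreasing list. So each inner sum is nonnegative, and hence so is the left side. Exchanging the two rankings shows that the left side is also nonpositive. Therefore every inner sum vanishes, and ordering the numbers $h_{\rho(S)}(c)$ by $\rho'(S)$ also gives the non-decreasing list $h_1(c),\dots,h_{r+1}(c)$. This is the first equation, and the second follows by symmetry.
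\end{proof}

\subsection{The rankings of a common cover}

Suppose that the amalgams $\cX$ and $\cX'$ of Theorem~\ref{thm:main} have commensurable fundamental groups. By Theorem~\ref{thm:lafont}, there is an amalgam $\cY$ with covering maps $\pi\colon\cY\to\cX$ and $\pi'\colon\cY\to\cX'$, of finite degrees $D$ and $D'$. We describe the notation for $\pi$; that for $\pi'$ is the same, with primes.

Multiply $\alpha$ and all the $x_i$ by $D$, which does not affect (I) or (II). These numbers are now the areas of the full preimages of the surfaces of $\cX$. Let $C$ be the set of curves of $\cY$, and let $C_i$ be the set of those lying over $c_i^+\cup c_i^-$. Give a curve $c$ the weight $\mu(c)=\deg(\pi|_c)/2D$, and extend $\mu$ additively to subsets of $C$. Then $\mu(C_i)=1$. A surface $S$ of $\cY$ is of one of two kinds.
\begin{enumerate}[(a)]
\item If $S$ covers the leaf corresponding to $x_{ij}$, then $\partial S\subset C_i$ and $\area(S)=\mu(\partial S)\,x_{ij}$.
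\item If $S$ covers the central surface, we call it \emph{$\pi$-central}. Then $\mu(\partial S\cap C_i)=\deg(\pi|_S)/D$ for every $i$, and $\area(S)$ is $\alpha$ times this number.
\end{enumerate}

A curve in $C_i$ meets $r_i+1$ surfaces, so $\max_i r_i=\max_k r'_k$. Call this number $r$. The sheets will be the surfaces of $\cY$ together with some dummy sheets: at each curve $c$ we add enough dummies, each with boundary $\{c\}$ and area $0$, to bring the number of sheets at $c$ to $r+1$. This depends only on $\cY$. Correspondingly, we pad each $x_i$ and $x'_k$ with initial zeros so that it has $r$ entries, and renumber the entries. Padding changes neither the commensurability relations among these vectors nor condition (I). Match the dummies at each $c\in C_i$ with the zero entries of $x_i$, in any order. Then (a) holds for the dummies too.

Let $y$ be the non-decreasing rearrangement of $\big(\sum_i x_i,\,\alpha\big)$, and let $s$ be the least index with $y_s=\alpha$. With the conventions $x_{i0}=0$ and $x_{i,r+1}=\infty$, we have $\sum_i x_{i,s-1}\le\alpha\le\sum_i x_{is}$. So we may choose real numbers $\lambda_i$ with $x_{i,s-1}\le\lambda_i\le x_{is}$ and $\sum_i\lambda_i=\alpha$. The vectors
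\[
u_i=(x_{i1},\dots,x_{i,s-1},\lambda_i,x_{is},\dots,x_{ir})
\]
are then non-decreasing, and their sum is $y$.

Give the $\pi$-central surfaces rank $s$. Give a sheet corresponding to $x_{ij}$ the position of that entry in $u_i$, which is $j$ if $j<s$ and $j+1$ otherwise. For $c\in C_i$, put $h_j(c)=\mu(c)u_{ij}$. By (a) and (b), this defines a ranking $(\rho,h)$. In the same way, $\pi'$ defines a ranking $(\rho',h')$ of the same sheets.

To compare the two, put
\[
m_{ik}=\mu(C_i\cap C'_k)\qquad\text{and}\qquad m'_{ik}=\mu'(C_i\cap C'_k).
\]
Note that $\sum_k m_{ik}=1$ and $\sum_i m'_{ik}=1$.

\begin{lemma}\label{lem:linear}
We have $y=y'$, and
\begin{equation}\label{eq:linear}
u_{ij}=\sum_k m'_{ik}u'_{kj}\quad\text{for } j\ne s,\qquad\qquad u'_{kj}=\sum_i m_{ik}u_{ij}\quad\text{for } j\neq s'.
\end{equation}
\end{lemma}

\begin{proof}
If $\rho(S)=j$, then~\eqref{eq:ranking} and Lemma~\ref{lem:rearrange} give
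\[
\sum_{c\in\partial S}h_j(c)=\area(S)=\sum_{c\in\partial S}h'_{\rho'(S)}(c)=\sum_{c\in\partial S}h'_j(c).
\]
The boundaries of the sheets with $\rho(S)=j$ partition $C$, and summing over these sheets gives $y_j=y'_j$. If $j\ne s$, then by (a) each of these boundaries lies in a single $C_i$. Summing over those in $C_i$ gives the first equation in~\eqref{eq:linear}. The second is symmetric.
\end{proof}

\subsection{Case 1: the central areas are equal}

Suppose that $\alpha=\alpha'$. We show that (I) holds. Since $y=y'$ we have $s=s'$, so~\eqref{eq:linear} reads
\[
x_i=\sum_k m'_{ik}x'_k\qquad\text{and}\qquad x'_k=\sum_i m_{ik}x_i.
\]
By the triangle inequality for the Euclidean norm,
\[
\sum_i\|x_i\|\le\sum_{i,k}m'_{ik}\|x'_k\|=\sum_k\|x'_k\|\le\sum_{i,k}m_{ik}\|x_i\|=\sum_i\|x_i\|.
\]
Equality holds throughout, so $x'_k$ is a positive multiple of $x_i$ whenever $m'_{ik}>0$. Hence, for any class $\cV$, the sum of $m'_{ik}$ over the $i$ with $x_i\in\cV$ is $1$ if $x'_k\in\cV$, and is $0$ otherwise. Therefore
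\[
\sum_{i:\,x_i\in\cV}x_i=\sum_k\Big(\sum_{i:\,x_i\in\cV}m'_{ik}\Big)x'_k=\sum_{k:\,x'_k\in\cV}x'_k.
\]
As $\alpha=\alpha'$, this is (I).

\subsection{Case 2: the central areas differ}

Suppose that $\alpha\ne\alpha'$. We show that (II) holds. No surface $S$ is both $\pi$-central and $\pi'$-central. Indeed, $\partial S$ would meet every $C_i$, so Lemma~\ref{lem:rearrange} would give $u_{is}=u_{is'}$ for all $i$. Summing over $i$, we would get $\alpha=y_s=y_{s'}=\alpha'$.

By (a), the boundary of each $\pi'$-central surface $S$ therefore lies in a single $C_i$. These boundaries partition $C$, so they partition each $C_i$. By (b) for $\pi'$, the number $\mu'(\partial S\cap C'_k)$ does not depend on $k$. It follows that $m'_{ik}$ is a positive number $t_i$ which does not depend on $k$. Now~\eqref{eq:linear} gives
\[
u_{ij}=t_i\sum_k u'_{kj}=t_iy_j\qquad\text{for } j\ne s.
\]
Thus every $x_i$ is a positive multiple of the vector obtained from $y$ by deleting its $s$th entry. So the $x_i$ are pairwise commensurable, and since one of them was not padded, none was. The same is true of the $x'_k$. Together with $y=y'$, this is (II).

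This proves the ``only if'' direction of Theorem~\ref{thm:main}.

\section{Sufficient conditions}\label{sec:suff}

\subsection{Covering a standard amalgam}

\begin{lemma}\label{lem:covers}
Let $\cX=\cX(\alpha;x_1,\dots,x_n)$ and $D\ge1$. For each $i$, let $D=\sum_l d_{il}$ be a partition into positive integers. Suppose that the central surface has positive genus, or that every partition has only one part. Then $\cX$ is covered by the standard amalgam with central area $D\alpha$ and with one vector $d_{il}x_i$ for each pair $(i,l)$.
\end{lemma}

\begin{proof}
If the central surface has genus $g$, its fundamental group has generators $p_1,q_1,\dots,p_g,q_g$ and boundary loops $\gamma_1^\pm,\dots,\gamma_n^\pm$, with the single relation
\[
[p_1,q_1]\cdots[p_g,q_g]\,\gamma_1^+\gamma_1^-\cdots\gamma_n^+\gamma_n^-=1.
\]
Let $\sigma_i$ be a permutation of $D$ letters with cycle lengths $d_{il}$. Send $\gamma_i^\pm$ to $\sigma_i^{\pm1}$, send $p_1$ to a $D$-cycle if $g>0$, and send the other generators to the identity. The relation is satisfied, and under either hypothesis the action is transitive. We obtain a connected cover of degree $D$ whose boundary curves $c_{il}^\pm$ cover $c_i^\pm$ with degree $d_{il}$.

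Now take a leaf with boundary $c_i^+\cup c_i^-$. For each $l$, the same construction with a one-part partition gives a connected cover of this leaf of degree $d_{il}$, with two boundary curves, each of degree $d_{il}$. Attach these curves to $c_{il}^+$ and $c_{il}^-$ by isomorphisms of covers of the circle. Doing so for all leaves and all $l$ produces a cover of $\cX$. With the lifted orientations, it is the stated standard amalgam.
\end{proof}

In particular, $\cX(D\alpha;Dx_1,\dots,Dx_n)$ always covers $\cX$. We denote this cover by $D\cX$.

\subsection{Adding commensurable vectors}

Sort $x_1,\dots,x_n$ into commensurability classes, and let $z_1,\dots,z_m$ be the sums over the classes. The \emph{reduction} of $\cX$ is $\overline\cX=\cX(\alpha;z_1,\dots,z_m)$.

\begin{lemma}\label{lem:reduce}
The amalgams $\cX$ and $\overline\cX$ have a common finite cover.
\end{lemma}

\begin{proof}
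If $m=n$ they are the same. Otherwise the central surface of $\overline\cX$ has the same area as that of $\cX$ but fewer boundary curves, so it has positive genus. For $x_i$ in the $p$th class, write $x_i=t_iz_p$. The $t_i$ are positive rationals which sum to $1$ over each class. Choose $D$ so that all the $Dt_i$ are integers, and apply Lemma~\ref{lem:covers} to $\overline\cX$, using for $z_p$ the partition of $D$ into the numbers $Dt_i$ from the $p$th class. The resulting cover has central area $D\alpha$ and vectors $Dt_iz_p=Dx_i$. So it is $D\cX$.
\end{proof}

\begin{proof}[Proof of the ``if'' direction of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduce}, it is enough to find a common finite cover of $\overline\cX$ and $\overline{\cX'}$. If (I) holds, then $\alpha'\overline\cX$ and $\alpha\overline{\cX'}$ have the same defining data, and so are homeomorphic.

If (II) holds, then $\overline\cX$ has just two curves, and each of its surfaces, central or not, is bounded by both. The areas of these surfaces are the entries of the non-decreasing rearrangement $y$ of $\big(\sum_i x_i,\,\alpha\big)$. The same description applies to $\overline{\cX'}$, with a vector $y'$. Choose positive integers with $Dy=D'y'$. Then $D\overline\cX$ and $D'\overline{\cX'}$ are homeomorphic.
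\end{proof}

The proofs of Theorems~\ref{thm:theta}, \ref{thm:cycle} and~\ref{thm:main} are now complete.

\section{Geometric amalgams over trees}\label{sec:trees}

Let $\cZ$ be an amalgam of orientable surfaces whose JSJ graph is a tree of diameter at most $4$. Every terminal vertex of this tree is a surface, so the diameter is $2$ or $4$. In either case there is a surface $S_0$ which meets all the curves $c_1,\dots,c_n$, and every other surface has one boundary curve. Let $\alpha=\area(S_0)$, and let $x_i$ list the areas of the other surfaces at $c_i$ in non-decreasing order.

\begin{cor}
Two such amalgams have commensurable fundamental groups if and only if their data satisfy \textup{(I)} or \textup{(II)}.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that $\cX(4\alpha;4x_1,\dots,4x_n)$ covers $\cZ$. As the JSJ graph is a tree, $\cZ$ can be oriented. So we only need, for each surface $S$ of $\cZ$, a connected cover of degree $4$ in which each boundary curve has two preimages of degree $2$. These covers can then be glued as in Lemma~\ref{lem:covers}.

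If $S$ has positive genus, take the double cover dual to a nonseparating closed curve, in which each boundary curve has two lifts. Follow it by the double cover from the proof of Lemma~\ref{lem:covers}, which has degree $2$ on every boundary curve. If $S$ is planar, it has at least three boundary curves. Let $a,b$ be a basis of $(\Z/2)^2$, and send the boundary classes to $a,b,a+b,a,a,\dots$ if their number is odd, and to $b,b,a,a,\dots$ if it is even. These values are nonzero and sum to zero. They define a surjection $H_1(S)\to(\Z/2)^2$, and the associated cover is as required.
\end{proof}

\section{Discussion}

Lemma~\ref{lem:rearrange} does not assert that $\rho=\rho'$, and this can fail: two leaves with the same boundary and the same area are exchanged by a homeomorphism of $\cX$. The lemma shows that such ties have no effect on the equations~\eqref{eq:linear}, which is why we never need to modify the cover.

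The lemma itself makes no assumption on the JSJ graph. The central surface is used to construct the rankings and to derive and solve~\eqref{eq:linear}. We make no claim about trees of larger diameter, where a ranking need not exist.

\end{document}
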